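\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sh}{\mathbf{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\msf}{\mathsf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}

\title[Computable solvability of local problems on grids]{Computable solvability of local problems on grids:\\ a combinatorial equivalent and two separations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
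\maketitle

\begin{abstract}
We show that the computable solvability of a locally checkable labeling problem on $\Z^n$, relative to some oracle, is equivalent to a gluing property of its finite patterns. We use this to compare computable solutions with definable ones for $n\geq 2$. Every problem with Baire measurable solutions is computably solvable relative to one fixed oracle. The oracle cannot be removed: some problem has a Borel solution on every free action, yet has no computable solution on $\Z^n$ itself. In the other direction, some computably solvable problem has no factor of i.i.d.\ solution. So the computable class is incomparable with the Borel, Baire measurable, measurable and factor of i.i.d.\ classes.
\end{abstract}

\section{Introduction}

This paper determines how computable solutions of local problems on $\Z^n$ are related to Borel, Baire measurable and measurable ones. On regular forests, the computably solvable local problems are exactly those with Baire measurable solutions \cite{W}. Berlow, Bernshteyn, Lyons and Weilacher \cite{BBLW} showed that this equality fails on $\Z^n$ for $n\ge2$, by giving a computably solvable problem with no Baire measurable solution. Their example has measurable solutions. Two questions remain (Question \ref{q}). Does a definable solution always yield a computable one? Does a computable solution always yield a measurable one? To our knowledge neither has been answered. We answer both.

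\begin{theorem}\label{main}
Let $n\geq 2$.
\begin{enumerate}[\rm(a)]
\item Some local problem on $\Z^n$ has a Borel solution on every free Borel action, but no computable solution on $\Z^n$ itself.
\item Some local problem on $\Z^n$ has a computable solution on every computable free action, but no factor of i.i.d.\ solution and no Baire measurable solution on the shift.
\item If a local problem has Baire measurable solutions, there is an oracle $D$ such that every free action $\alpha$ on $\omega$ has an $\alpha\oplus D$-computable solution.
\end{enumerate}
\end{theorem}

The statement of Theorem \ref{equiv} is modeled on a result of Liu \cite{Liu}. He replaced a question of Miller and Solomon, on computable variable word solutions, by an equivalent statement about finite colorings. The finite objects are read off from the points where a stage-by-stage construction gets stuck, and they suffice to run a construction in the opposite direction. He also identified the oracles for which the two sides match. We prove an analogous equivalence for local problems. Here it is the diagonalization that gets stuck, and the combinatorial object is a \emph{gluing system}. Parts (b) and (c) are proved by building gluing systems. Part (a) needs a further construction, and shows that gluing systems can exist without any being effective.

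\medskip
\noindent\textbf{Computable and descriptive combinatorics.}
The two subjects have produced similar theorems for a long time.
\begin{enumerate}
\item Schmerl \cite{S} showed that a highly computable $k$-colorable graph has a computable $(2k-1)$-coloring. Conley and Miller \cite{CM} obtained the same bound for Baire measurable colorings.
\item Qian and Weilacher \cite{QW} explained such coincidences by a class of algorithms that work in both settings.
\item On grids, Borel solutions are usually built along a nested family of finite regions, called a toast \cite{GJKS,GR}. The familiar constructions of this kind can also be carried out computably.
\end{enumerate}
Theorem \ref{main}(a) shows that the last pattern is not a general law. In particular, a problem with Borel solutions need not have a periodic solution.

\medskip
\noindent\textbf{Organization.}
Section \ref{s2} defines the classes and states the questions. Section \ref{s3} proves the equivalence and part (c). Part (b) is proved in Section \ref{s41} and part (a) in Section \ref{s42}.

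\medskip
\noindent\textbf{Notation.}
We write $|v|$ for the sup norm, $B_R=\{v\in\Z^n:|v|\le R\}$, and $e_1,\dots,e_n$ for the unit vectors. Actions of $\Z^n$ are written $x+v$. In a free action, $y-x\in\Z^n$ makes sense for $x,y$ in one orbit, and points in different orbits are at infinite distance. If $g$ is injective on the domain of a partial function $p$, then $g_*p=p\circ g^{-1}$ is the transported function on $g(\dom p)$. The $2$-adic integers are $\Z_2$, with valuation $\nu$.

\section{Local problems on grids}\label{s2}

\begin{definition}
A \emph{local problem} $\Pi$ on $\Z^n$ consists of a finite set $\Lambda$ of labels, a radius $\rho$, and a set of \emph{allowed} maps $B_\rho\to\Lambda$. A \emph{solution} on a free action on $X$ is a map $c:X\to\Lambda$ such that $v\mapsto c(x+v)$ is allowed for every $x$.
\end{definition}

\begin{definition}
The problem $\Pi$ belongs to
\begin{itemize}
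\item $\msf{COMPUTABLE}$ if every computable free action on $\omega$ has a computable solution;
\item $\msf{BOREL}$ if every free Borel action has a Borel solution;
\item $\msf{BAIRE}$ if every free Borel action on a Polish space has a Baire measurable solution;
\item $\msf{MEASURE}$ if every free Borel action has a $\mu$-measurable solution for every Borel probability measure $\mu$;
\item $\msf{FIID}$ if some random solution on $\Z^n$ is an equivariant measurable function of an i.i.d.\ process.
\end{itemize}
\end{definition}

We have $\msf{BOREL}\subseteq\msf{BAIRE}$ and $\msf{BOREL}\subseteq\msf{MEASURE}\subseteq\msf{FIID}$. For $n\ge2$ it is shown in \cite{BBLW} that neither $\msf{MEASURE}$ nor $\msf{COMPUTABLE}$ is contained in $\msf{BAIRE}$.

Hanf and Myers \cite{H,M} gave tile sets that tile the plane but have no computable tiling. Myers's tilings are built on those of Robinson \cite{R}, and they force a periodic pattern of crosses. A mixing action admits no such pattern measurably. So these examples do not decide the following.

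\begin{question}\label{q}
Let $n\geq2$. Is $\msf{BAIRE}$, or at least $\msf{BOREL}$, contained in $\msf{COMPUTABLE}$? Is $\msf{COMPUTABLE}$ contained in $\msf{MEASURE}$, or at least in $\msf{FIID}$?
\end{question}

By Theorem \ref{main}, all four inclusions fail.

\section{The combinatorial equivalence}\label{s3}

An algorithm labels finitely many regions without knowing which of them lie in the same orbit. It knows only that they are far apart. The next definition records this situation.

Let $\Z^n$ act on $\Sh=\omega\times\Z^n$ in the second coordinate, and call the orbits \emph{sheets}. A \emph{pattern} is a finite partial map $p:\Sh\to\Lambda$. It is \emph{valid} if it is allowed on every window $s+B_\rho\subseteq\dom p$.

\begin{definition}\label{glue}
A \emph{gluing system} for $\Pi$ is a nonempty set $\G$ of pairs $(p,R)$, with $p$ a valid pattern and $R\ge\rho$, that has the following property. Let $(p,R)\in\G$, let $g:\Sh\to\Sh$ be equivariant and injective on $\dom p+B_R$, and let $F\subseteq\Sh$ be finite. Then there is $(q,R')\in\G$ with $q\supseteq g_*p$ and $\dom q\supseteq F$.
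\end{definition}

\begin{proposition}\label{drop}
Let $\G$ be a gluing system. The pairs $(p',R)$, where $(p,R)\in\G$ and $p'$ is the restriction of $p$ to a set of sheets, also form a gluing system.
\end{proposition}

\begin{proof}
Let $g$ be injective on $\dom p'+B_R$. Redefine $g$ on the discarded sheets that meet $\dom p$, sending them to distinct unused sheets. Then apply the gluing property to $(p,R)$.
\end{proof}

We identify an action on $\omega$ with the function $(x,v)\mapsto x+v$.

\begin{theorem}\label{equiv}
For every oracle $D$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\Pi$ has a gluing system that is c.e.\ in $D$.
\item Every free action $\alpha$ on $\omega$ has an $\alpha\oplus D$-computable solution.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). By Proposition \ref{drop}, we may assume that $\G$ is closed under discarding sheets. So it contains a pair $(\emptyset,R)$. A \emph{placement} of $(p,R)\in\G$ is an equivariant map $h$, from the sheets that meet $\dom p$ into $\omega$, that is injective on $\dom p+B_R$. It is given by finitely many numbers, and $\alpha$ decides whether given numbers define a placement.

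Start with the empty pattern. At stage $x$ we hold a pair $(p,R)$ and a placement $h$. We search for a pair $(q,R')\in\G$ and a placement $h'$ of it such that $h'_*q$ extends $h_*p$ and is defined at $x$.

The search succeeds. Let $O_0,\dots,O_{k-1}$ be the orbits that contain $x$ or meet the range of $h$. Take an equivariant bijection $h'$ from the first $k$ sheets onto $\bigcup_iO_i$. Apply the gluing property to $g=(h')^{-1}h$ and $F=\{(h')^{-1}(x)\}$, and discard the other sheets.

The union of the maps $h_*p$ is a total $\alpha\oplus D$-computable labeling. Given $x$, consider a stage at which $x+B_\rho\subseteq h(\dom p)$, and write $x=h(s)$ with $s\in\dom p$. Since $h$ is injective on $\dom p+B_\rho$, we have $s+B_\rho\subseteq\dom p$. Since $p$ is valid, the window at $x$ is allowed.

\medskip
(2)$\Rightarrow$(1). A \emph{chart} is a finite injective partial map $\tau:\Sh\to\omega$. It determines the partial action
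\[
[\tau]:(\tau(s),v)\mapsto\tau(s+v)\qquad(s,\ s+v\in\dom\tau).
\]
For a Turing functional $\Phi$, let $p_\tau(s)=\Phi^{[\tau]\oplus D}(\tau(s))$. This is defined when the computation halts with a value in $\Lambda$ and $[\tau]$ answers all its queries about the action. If $g:\Sh\to\Sh$ is equivariant and injective on $\dom\tau$, then $[\tau]\subseteq[g_*\tau]$. Therefore
\begin{equation}\label{move}
g_*p_\tau\subseteq p_{g_*\tau}.
\end{equation}

Say that $\tau$ \emph{defeats} $\Phi$ if $p_\tau$ is invalid, or if there is $s\in\dom\tau$ such that $p_{\tau'}(s)$ is undefined for all charts $\tau'\supseteq\tau$. Try to build a bijection $\Sh\to\omega$ as an increasing union of charts, defeating each functional in turn. If this succeeded, the action carried over from $\Sh$ would contradict (2). So the construction gets stuck: there are $\Phi$ and a chart $\sigma$ such that no $\tau\supseteq\sigma$ defeats $\Phi$.

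Choose $k\geq1$ such that $\dom\sigma$ lies in the first $k$ sheets. Let $\Sh'$ be the union of the other sheets, which is a copy of $\Sh$. Put $(p,R)$ into $\G$ if $p$ is a pattern on $\Sh'$, $R\ge\rho$, and some chart $\tau\supseteq\sigma$ satisfies
\[
p\subseteq p_\tau,\qquad \dom\tau\cap\Sh'\subseteq\dom p+B_R .
\]
The set $\G$ is c.e.\ in $D$ and contains $(\emptyset,\rho)$. Its patterns are valid.

Let $\tau$ witness $(p,R)\in\G$. Let $g:\Sh'\to\Sh'$ be equivariant and injective on $\dom p+B_R$, and let $F\subseteq\Sh'$ be finite. Extend $g$ by the identity on the first $k$ sheets. Then $\tau_1=g_*\tau$ is a chart extending $\sigma$, and $g_*p\subseteq p_{\tau_1}$ by \eqref{move}. No extension of $\sigma$ defeats $\Phi$, so there is $\tau_2\supseteq\tau_1$ with $p_{\tau_2}$ defined on $F$. Let $q$ be the restriction of $p_{\tau_2}$ to $g(\dom p)\cup F$.

Some sheets of $\Sh'$ may meet $\dom\tau_2$ but not $\dom q$. Translate these into sheet $0$, far from each other and from the rest of $\dom\tau_2$. By \eqref{move}, the resulting chart witnesses $(q,R')\in\G$ for all large $R'$.
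\end{proof}

\begin{corollary}\label{cone}
Condition {\rm(2)} holds for some oracle if and only if $\Pi$ has a gluing system. If $\Pi$ has a c.e.\ gluing system, then $\Pi\in\msf{COMPUTABLE}$.
\end{corollary}

The existence of a gluing system is a statement about finite patterns, with no mention of computability. Theorem \ref{main}(c) follows from Corollary \ref{cone} and the next proposition, whose proof is a standard category argument.

\begin{proposition}\label{baire}
Every $\Pi\in\msf{BAIRE}$ has a gluing system.
\end{proposition}

\begin{proof}
Let $c$ be a Baire measurable solution on the free part of the shift $2^{\Z^n}$. It is continuous on some invariant comeager set $X_0$. A finite partial map $w:\Z^n\to2$ \emph{forces} a finite partial map $p:\Z^n\to\Lambda$ if $c(x+u)=p(u)$ for all $x\in X_0$ extending $w$ and all $u\in\dom p$.

Put $(p,R)$ into $\G$ if $R\geq\rho$ and, for each sheet, the restriction $p_i$ of $p$ to that sheet is forced by some $w_i$ with $\dom w_i\subseteq\dom p_i+B_R$. Such a $p$ is valid because $X_0$ is dense.

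Let $g$ be as in Definition \ref{glue}. The translates of the $w_i$ that land on a given sheet have disjoint domains. So their union extends to some $x\in X_0$. By continuity, a larger finite part of $x$ also forces labels on the points of $F$ in that sheet.
\end{proof}

\begin{remark}
In this proof the radius attached to a region does not depend on how many other regions are present. Definition \ref{glue} allows such a dependence. The next example relies on it.
\end{remark}

\section{On gluing systems}\label{s4}

\subsection{A computable problem with no measurable solution}\label{s41}

Each site $x$ receives a color $\chi(x)\in\{0,1\}$. It also receives, for each $e\in\{\pm e_1,\dots,\pm e_n\}$, an integer flow value $f(x,e)\in[-4,4]$. Put $\dv(x)=\sum_ef(x,e)$. The problem $\msf{FLOW}$ has radius $1$ and three rules:
\begin{itemize}
\item $f(x,e)=-f(x+e,-e)$;
\item $\dv(x)\ge0$;
\item $\dv(x)\geq1$ if some neighbor $x+e$ has the same color as $x$.
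\end{itemize}
Theorem \ref{main}(b) follows from Corollary \ref{cone} and the next two lemmas.

\begin{lemma}
$\msf{FLOW}$ is in neither $\msf{FIID}$ nor $\msf{BAIRE}$.
\end{lemma}

\begin{proof}
In an invariant random solution, $\dv(0)$ has mean $0$ by the first rule. So $\dv$ vanishes almost surely, and $\chi$ is one of the two checkerboard colorings. The event $\chi(0)=0$ is then invariant under $2\Z^n$ and has probability $1/2$. This is impossible for a factor of an i.i.d.\ process, which is mixing.

Suppose that there is a Baire measurable solution on the shift, and let $X_0$ be as in Proposition \ref{baire}. The coloring $\chi$ is not proper on $X_0$, because the action of $2\Z^n$ is generically ergodic. So some finite $w$ forces $\dv(0)\ge1$. A box of side $L$ holds at least $\delta L^n$ disjoint translates of $w$, for a fixed $\delta>0$ and all large $L$. Some point of $X_0$ extends all of them. The divergence summed over the box is the flow out of it, which is $O(L^{n-1})$. This is a contradiction for large $L$.
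\end{proof}

\begin{lemma}
For $n\geq2$, $\msf{FLOW}$ has a computable gluing system.
\end{lemma}

\begin{proof}
Call a labeling of a box $Q$ \emph{tame} if:
\begin{itemize}
\item it obeys the three rules, as far as they concern sites of $Q$;
\item $f\in\{0,1\}$ on the edges leaving $Q$;
\item $\chi$ agrees with a checkerboard coloring on the sites with a neighbor outside $Q$.
\end{itemize}
Let $\G$ consist of the pairs $(p,3N+1)$, where $p$ is empty or tame on each sheet and $N=|\dom p+B_2|$.

Fix such a pair, with $R=3N+1$, and fix $g$ and $F$. We work on one sheet at a time. It carries tame boxes $Q_1,\dots,Q_m$ whose $R$-neighborhoods are disjoint. Take a box $Q$ containing these neighborhoods and the points of $F$ on this sheet. Put $U=Q\setminus\bigcup_iQ_i$. We extend the labeling to a tame labeling of $Q$.

Color the sites at distance $1$ from $Q_i$ by the checkerboard coloring of the boundary of $Q_i$. Color the rest of $U$ by a fixed checkerboard coloring. Every new pair of neighbors with the same color consists of sites of $U$ within distance $2$ of some $Q_i$. Call the sites of $U$ within distance $2$ of some $Q_i$ \emph{sources}.

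A source $x$ receives at most one unit of flow from the boxes. Let $\sigma(x)$ be that amount plus $1$, and let $\sigma=0$ on the rest of $U$. It suffices to route the supply $\sigma$ through $U$ and out of $Q$ by an integer flow. The capacity is $4$ on the edges inside $U$, and $1$ on the edges leaving $Q$, which are directed outward. By the max-flow min-cut theorem, we need for each $S\subseteq U$ that
\begin{equation}\label{cut}
\sigma(S)\le 4\,\#\{\text{edges from $S$ to $U\setminus S$}\}+\#\{\text{edges from $S$ leaving $Q$}\}.
\end{equation}

For a source $x$ near $Q_i$, choose a direction $e$ in which $x$ lies beyond $Q_i$, by $1$ or $2$. Its \emph{ray} $x,x+e,\dots,x+(R-2)e$ stays in $U$. Each directed edge lies on at most two rays, and $\sigma\le2$. So \eqref{cut} holds if the ray of every source in $S$ leaves $S$.

Otherwise $S$ contains a whole ray, which has $3N$ sites. Consider the $3N$ lines through these sites in a fixed perpendicular coordinate direction. At most $N$ of them meet $\bigcup_iQ_i$. Each of the others contains an edge counted in \eqref{cut}. So the right side is at least $2N\geq\sigma(U)$.
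\end{proof}

\subsection{A Borel problem with no computable solution}\label{s42}

Theorem \ref{main}(a) is the case of the following theorem in which $P$ has no computable member.

\begin{theorem}\label{borel}
Let $n\geq 2$ and let $P\subseteq2^\omega$ be a nonempty $\Pi^0_1$ class. There is $\Pi\in\msf{BOREL}$ such that every solution of $\Pi$ on $\Z^n$ computes a member of $P$.
\end{theorem}

By Proposition \ref{baire} and Theorem \ref{equiv}, this $\Pi$ has gluing systems, and every oracle that enumerates one computes a member of $P$.

The proof has two ingredients. The first is a tile set that encodes $P$ and whose tilings can be parametrized by $2$-adic positions. The second says that every free Borel action carries a slightly bent grid with such positions.

\begin{lemma}\label{tiles}
There are a finite set $A$ and relations $E_1,E_2\subseteq A^2$ with the following properties.
\begin{enumerate}[\rm(i)]
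\item There is a Borel map $T:(\Z_2\setminus\Z)^2\to A$ with $(T(\theta),T(\theta+e_j))\in E_j$ for all $\theta$ and $j=1,2$.
\item If $y:\Z^2\to A$ satisfies $(y(u),y(u+e_j))\in E_j$ for all $u$ and $j$, then $y$ computes a member of $P$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{bend}
For every free Borel action of $\Z^2$ on $X$, there is a Borel map $\theta:X\to(\Z_2\setminus\Z)^2$ with the following properties. It maps each orbit onto a coset of $\Z^2$. If $x,y$ lie in one orbit and $|\theta(y)-\theta(x)|\le1$, then $|y-x|\le10$.
\end{lemma}

Property (ii) alone is due to Myers \cite{M}; see also \cite{Si}. We give a construction because we also need (i). Storing a sequence along the levels of a hierarchical tiling is a familiar device \cite{HM}. Bending a grid to make a rigid tile set flexible is an idea of Gangloff and Sablik \cite{GS}. Lemma \ref{bend} is in the spirit of Katok's representation theorem and its Borel version by Slutsky \cite{Sl}.

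\begin{proof}[Proof of Theorem \ref{borel} from Lemmas \ref{tiles} and \ref{bend}]
It suffices to treat $n=2$. For larger $n$, impose the same rules on each coset of $\Z^2$.

Let $W=\{-1,0,1\}^2$. The label of a site $x$ consists of a letter $a(x)\in A$ and pointers $\pi_w(x)\in B_{10}$ for $w\in W$. Write $S_wx=x+\pi_w(x)$. The rules are
\begin{align*}
&S_wS_{w'}x=S_{w+w'}x&&\text{whenever }w,w',w+w'\in W,\\
&(a(x),a(S_{e_j}x))\in E_j&&\text{for }j=1,2.
\end{align*}
They are local.

In any solution, $S_{e_1}$ and $S_{e_2}$ are commuting permutations of the range of $S_0$, with inverses $S_{-e_1}$ and $S_{-e_2}$. Take $x_0$ in that range. The map $u\mapsto a(S_{e_1}^{u_1}S_{e_2}^{u_2}x_0)$ is as in Lemma \ref{tiles}(ii). So a solution on $\Z^2$ computes a member of $P$.

Given a free Borel action, take $\theta$ from Lemma \ref{bend} and fix a Borel linear order of $X$. Put $a(x)=T(\theta(x))$. Let $S_wx$ be the least $y$ in the orbit of $x$ with $\theta(y)=\theta(x)+w$. Such points exist, and they all lie within distance $10$ of $x$. Both rules hold.
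\end{proof}

\subsubsection{Proof of Lemma \ref{tiles}}

We first put the computation on a triangle.

\begin{lemma}\label{tri}
There are a finite set $\Sigma$, subsets $\Sigma_L,\Sigma_D\subseteq\Sigma$ and relations $H,V\subseteq\Sigma^2$ such that the following system has a solution $t:\{(m,M):0\le m<M\}\to\Sigma$, and every solution computes a member of $P$:
\begin{gather*}
t(0,M)\in\Sigma_L,\qquad t(M-1,M)\in\Sigma_D,\\
(t(m,M),t(m+1,M))\in H\ \ (m+1<M),\qquad (t(m,M),t(m,M+1))\in V.
\end{gather*}
\end{lemma}

\begin{proof}
Take a Turing machine with a one-way infinite tape and an infinite binary input on a read-only track. Choose it so that it halts exactly on the inputs outside $P$, and so that its head does not move in the first step. Row $M$ will show the first $M$ cells after $M-1$ steps. For $M\ge2$ the head has not yet reached cell $M-1$.

The entry $t(m,M)$ is the triple of cells $m-1,m,m+1$, with a symbol $\#$ for a cell outside the row. Halting states are not allowed, and the middle of a triple is never $\#$.
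\begin{itemize}
\item $H$ says that adjacent triples overlap correctly.
\item $V$ says that the middle cell is updated correctly, reading $\#$ as a cell without the head.
\item $\Sigma_L$ says that the left cell is $\#$.
\item $\Sigma_D$ says that the right cell is $\#$ and that the middle cell is unused, with any input bit. It carries the head, in the initial state, exactly when the left cell is also $\#$.
\end{itemize}
By induction on $M$, the solutions are exactly the diagrams of nonhalting runs. The input can be read from the diagonal.
\end{proof}

We use the following description of Robinson's tiles.

\begin{fact}[\cite{R}]\label{rob}
There is a finite set of Wang tiles, each of which is a \emph{cross}, a \emph{vertical arm} or a \emph{horizontal arm}. Each cross \emph{faces} one of NE, NW, SE, SW. The following hold.
\begin{enumerate}[\rm(R1)]
\item For each $r\geq0$ and each of the four directions there is a correctly tiled square $[1,2^{r+1}-1]^2$, called a \emph{supertile of order $r$}, whose central cross faces that direction. Its tile at $(i,j)$ is a cross if $\nu(i)=\nu(j)$, a vertical arm if $\nu(i)>\nu(j)$, and a horizontal arm if $\nu(i)<\nu(j)$. Deleting the central row and column of a supertile of order $r+1$ leaves four supertiles of order $r$ that face the center.
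\item Every tiling of the plane contains supertiles $S_0\subseteq S_1\subseteq\cdots$, where $S_r$ has order $r$ and is one of the four quarters of $S_{r+1}$.
\end{enumerate}
\end{fact}

The \emph{level} of a cross $(i,j)$ in a supertile is $\nu(i)$. The \emph{children} of a cross $(I,J)$ of level $m+1$ are the crosses $(I\pm2^m,J\pm2^m)$. They face their parent, so the southwest child faces NE, and so on.

A letter of $A$ consists of a Robinson tile, a column letter $\lambda\in\Sigma$, a row letter $\lambda'\in\Sigma$, and a \emph{tag} $(o,\mu,s)$. In the tag, $o$ is one of the four directions, $\mu\in\{0,1,*\}$ and $s\in\Sigma$. The following rules concern single sites or adjacent pairs, so they define $E_1$ and $E_2$.
\begin{enumerate}[(Y1)]
\item The Robinson tiles match. The letter $\lambda$ is constant along columns, and $\lambda'$ is constant along rows.
\item Horizontal neighbors have equal tags if neither is a vertical arm. Vertical neighbors have equal tags if neither is a horizontal arm.
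\item At a cross, $o$ is the direction it faces and $s=\lambda$. Moreover:
\begin{itemize}
\item if $\mu=0$ then $\lambda'=\lambda$, and if $\mu=1$ then $(\lambda',\lambda)\in V$;
\item if $o$ points east then $\lambda\in\Sigma_D$;
\item if the east neighbor is a vertical arm then $\lambda\in\Sigma_L$.
\end{itemize}
\item Let a site that is not a vertical arm have tag $(o,\mu,s)$. Suppose that its horizontal neighbor on the side to which $o$ points is a vertical arm, with tag $(o',\mu',s')$. Then:
\begin{itemize}
\item if $o={}$NE then $\mu=0$;
\item if $o={}$SW then $\mu=\mu'$ and $(s,s')\in H$;
\item if $o={}$NW and $o'$ points east then $\mu=1$.
\end{itemize}
\end{enumerate}
In a supertile, (Y2) spreads the tag of a cross along its row and column until they meet a line of higher level. So (Y4) compares the tag of each child with the tag of its parent.

\medskip
\noindent\emph{Proof of (ii).}
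Take the supertiles of (R2), with centers $(I_M,J_M)$. Given the first center, $y$ computes the others, since each faces the next. Let $t(m,M)$ be the letter of the column $I_M-2^m$, for $m<M$. We check the conditions of Lemma \ref{tri}.

Consider the crosses $z_m=(I_M-2^m,J_M-2^m)$ for $m<M$. The cross $z_{M-1}$ is the southwest child of $(I_M,J_M)$, and $z_m$ is the northeast child of $z_{m+1}$. By (Y4), all of them have $\mu=0$, and $(t(m,M),t(m+1,M))\in H$. By (Y3), we get $t(M-1,M)\in\Sigma_D$ and $t(0,M)\in\Sigma_L$. Also by (Y3), the row $J_M-2^m$ has letter $t(m,M)$.

The cross $(I_{M+1}-2^M,J_M)$ is a child of $(I_{M+1},J_{M+1})$ and faces east. So its southeast child $(I_{M+1}-2^{M-1},J_M-2^{M-1})$ has $\mu=1$. Passing to northeast children, we find $\mu=1$ at $(I_{M+1}-2^m,J_M-2^m)$ for every $m<M$. By (Y3), $(t(m,M),t(m,M+1))\in V$.

Thus $t$ solves the system, and $y$ computes a member of $P$.

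\medskip
\noindent\emph{Proof of (i).}
Fix a solution $t$ of the system. Let $(i,j)\in(\Z_2\setminus\Z)^2$ and take $r\geq\nu(i),\nu(j)$. Consider the supertile of order $r$ that faces east if the digit of $2^{r+1}$ in $i$ is $0$, and west otherwise, and that faces north or south in the same way according to $j$. Give $(i,j)$ the tile of this supertile at $(i,j)\bmod2^{r+1}$. By (R1), this does not depend on $r$. Adjacent tiles match, since they lie in a common supertile.

For $i\in\Z_2\setminus\Z$ put $i^+=i+2^{\nu(i)}$ and $\ell(i)=t(\nu(i),\nu(i^+))$. Let $\lambda=\ell(i)$ and $\lambda'=\ell(j)$. At a cross, define $o$ and $s$ by (Y3). Let $\mu=\nu(i^+)-\nu(j^+)$ if this is $0$ or $1$, and $\mu=*$ otherwise. Give a horizontal arm the tag of the nearest cross in its row, and a vertical arm the tag of the nearest cross in its column. This defines a Borel map $T$ satisfying (Y1) and (Y2).

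Rule (Y3) follows from the conditions on $t$. Indeed, a cross of level $m$ faces east exactly when $\nu(i^+)=m+1$, and its east neighbor is a vertical arm exactly when $m=0$.

For (Y4), let $(i,j)$ be a child of a cross $(I,J)$ of level $m+1$.
\begin{itemize}
\item For the southwest child, $(i^+,j^+)=(I,J)$. So $\mu=0$.
\item For the northeast child, $(i^+,j^+)=(I^+,J^+)$. So $\mu=\mu'$, and $(s,s')=(t(m,M),t(m+1,M))\in H$ with $M=\nu(I^+)$.
\item For the southeast child, $(i^+,j^+)=(I^+,J)$. If the parent faces east, then $\nu(I^+)=m+2=\nu(J)+1$. So $\mu=1$.\qed
\end{itemize}

\subsubsection{Proof of Lemma \ref{bend}}

We perturb the linear coordinate $x/4$ on the orbits by slowly varying corrections. They are chosen so that the coordinate becomes well defined modulo every power of $2$.

Put $r_0=1$ and $r_k=100\cdot4^kr_{k-1}$. Then for $k\ge1$,
\begin{equation}\label{scales}
\sum_{l<k}r_l\le\frac{r_k}{200},\qquad \varepsilon_k:=\frac{2^k}{r_k}=\frac{2^{-k}}{100\,r_{k-1}}.
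\end{equation}

\medskip
\noindent\emph{Markers.}
A Borel graph of degree at most $\Delta$ has a Borel maximal independent set and a Borel $(\Delta+1)$-coloring \cite{KST}. So for each $k\ge1$ there is a maximal Borel set with pairwise distances greater than $r_k$. It splits into $41^2$ Borel sets $M_{k,i}$, each with pairwise distances greater than $20r_k$.

For each $x$, some $i$ satisfies $\liminf_k\operatorname{dist}(x,M_{k,i})/r_k\le1$. The least such $i$ is a Borel function $i(x)$ that is constant on orbits. A \emph{marker of level $k$} is a pair $C=(b,k)$ with $b\in M_{k,i(b)}$. We write $b_C=b$.

Call $C$ \emph{close to} $x$ if $|x-b_C|\le2r_k$. Any two points of an orbit have common close markers of arbitrarily high level. The \emph{parent} of $C$ is the marker $C'$ of least level $k'>k$ with $|b_C-b_{C'}|\le3r_{k'}$. It exists and is unique.

\medskip
\noindent\emph{Corrections.}
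For $C$ of level $k$, put
\[
\beta_C(x)=\min\{1,\max\{0,\,5-|x-b_C|/r_k\}\}.
\]
We will choose vectors $s_C\in[0,2^k)^2$. Let $G_k=\sum s_C\beta_C$, summed over the markers of level $k$. The supports of these terms are more than $10r_k$ apart, so $G_k$ is $\varepsilon_k$-Lipschitz. For $C$ of level $k$ with parent $C'$ of level $k'$, we define $s_C$ by
\begin{equation}\label{align}
\frac{b_C-b_{C'}}4+s_C+\sum_{k<l<k'}G_l(b_C)\in2^k\Z^2 .
\end{equation}

We check that this recursion is well founded. It defines $s_C$ from finitely many $s_E$, where $E$ has a level $l\in(k,k')$ and $|b_E-b_C|<5r_l$. Fix a marker $C^*$ of level $K>k$ that is close to $b_C$. Suppose that the recursion reaches a marker $E$ through levels below $K$. By \eqref{scales}, $|b_E-b_C|\le r_K$, and so $|b_E-b_{C^*}|\le3r_K$. Hence the parent of $E$ has level at most $K$, and $s_E$ depends only on markers of level below $K$. The levels increase along the recursion, so it stops. Thus $C\mapsto s_C$ is well defined and Borel.

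\medskip
\noindent\emph{The limit.}
For $C$ of level $k$ and $x$ in the orbit of $b_C$, put
\[
h_C(x)=\frac{x-b_C}4+\sum_{1\le l<k}G_l(x).
\]
Let $C'$ be the parent of $C$, and suppose that $|x-b_C|\le4r_k$. Then $G_k(x)=s_C$. So \eqref{align} and \eqref{scales} give
\begin{equation}\label{cauchy}
\operatorname{dist}\bigl(h_{C'}(x)-h_C(x),\,2^k\Z^2\bigr)\le4r_k\sum_{l>k}\varepsilon_l\le2^{-k}.
\end{equation}

Let $C_0$ be close to $x$, let $C_{t+1}$ be the parent of $C_t$, and let $k_t$ be the level of $C_t$. By \eqref{scales}, $|x-b_{C_t}|\le4r_{k_t}$ for all $t$.

This chain passes through every marker $C^*$ that is close to $x$ and has level $K>k_0$. Indeed, if $k_t<K$ then $|b_{C_t}-b_{C^*}|\le3r_K$. So $k_{t+1}\le K$, and $C_{t+1}=C^*$ in case of equality. It follows that any two chains starting from markers close to points of one orbit eventually coincide.

By \eqref{cauchy}, the sequence $h_{C_t}(x)$ converges modulo $2^m\Z^2$ for every $m\geq0$. The limits are compatible, Borel in $x$, and independent of $C_0$. Write them as $\theta(x)+\varphi(x)$, where $\varphi(x)\in[0,1)^2$ is the limit modulo $\Z^2$ and $\theta(x)\in\Z_2^2$.

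For $x,y$ in one orbit, $h_{C_t}(y)-h_{C_t}(x)$ converges in $\R^2$ to
\[
d(x,y)=\frac{y-x}4+\sum_{l\geq1}\bigl(G_l(y)-G_l(x)\bigr).
\]
We have $d(x,y)+d(y,z)=d(x,z)$. With the floor taken in each coordinate, we also have
\begin{equation}\label{cocycle}
\Bigl|d(x,y)-\frac{y-x}4\Bigr|\le\frac{|y-x|}{100},\qquad
\theta(y)-\theta(x)=\lfloor\varphi(x)+d(x,y)\rfloor .
\end{equation}
So $\theta$ maps each orbit into a coset of $\Z^2$. If $|\theta(y)-\theta(x)|\le1$, then $|d(x,y)|\le2$, and hence $|y-x|\le10$.

\medskip
\noindent\emph{Surjectivity.}
Fix $x$ and $z\in\Z^2$. For $y$ in the orbit of $x$, put
\[
w(y)=z+(\tfrac12,\tfrac12)-\varphi(x)-d(x,y).
\]
By \eqref{cocycle}, $|w(y)|$ tends to infinity with $|y-x|$. So it attains its minimum at some $y$. Take $u\in\Z^2$ with $|u-4w(y)|\le\frac12$. Then
\[
|w(y)|\le|w(y+u)|\le\frac18+\frac{4|w(y)|+\frac12}{100}.
\]
This gives $|w(y)|<\frac12$, and therefore $\theta(y)=\theta(x)+z$.

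Finally, for $j=1,2$, the set where the $j$th coordinate of $\theta$ is an integer is Borel and invariant. On that set, add $1/3\in\Z_2\setminus\Z$ to this coordinate. This does not change the differences of $\theta$ along orbits, and $\theta$ now takes values in $(\Z_2\setminus\Z)^2$.\qed

\subsection{Questions and further discussion}

Theorem \ref{equiv} concerns all actions, as Liu's theorem concerns all colorings. The class $\msf{COMPUTABLE}$ refers only to computable actions. Our two separations hold under either reading, since the problem of Theorem \ref{borel} fails on a computable action and $\msf{FLOW}$ has a computable gluing system. We do not know whether the two readings agree.

\begin{question}
Does every problem in $\msf{COMPUTABLE}$ have a c.e.\ gluing system? Does it have a gluing system at all?
\end{question}

Theorem \ref{borel} shows that the oracle in Theorem \ref{main}(c) may have to be of PA degree. Gluing systems contain radii with no a priori bound, so more complexity may be possible.

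\begin{question}
Does every problem in $\msf{BOREL}$ have a hyperarithmetic gluing system?
\end{question}

\end{document}
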